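\documentclass{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bH}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\w}{\mathsf{w}}
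\newcommand{\val}{\mathsf{v}}
\newcommand{\us}{\bar{\sigma}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title[Sharp limit theory for controlled McKean--Vlasov SPDEs]{A sharp limit theory for controlled McKean--Vlasov SPDE{\small s} beyond weak monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean field limit of controlled particle systems of stochastic partial differential equations in the variational framework. We show that set-valued propagation of chaos and the convergence of value functions require no monotonicity: uniqueness for the controlled limit equation is enough. We then answer the question of Criens whether local monotonicity suffices. In general it does not, and an integral test determines exactly how fast the local monotonicity constant may grow. For the two-dimensional Navier--Stokes equations on the torus, with Lipschitz interaction and noise of order $\|u\|^\theta$, we prove that the critical exponent is $\theta=1/2$.
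\end{abstract}

\maketitle

\section{Introduction}

Mean field control replaces the task of steering many weakly interacting agents by the control of one McKean--Vlasov equation. For Lipschitz coefficients in finite dimensions, this replacement was justified by Lacker \cite{Lacker} and, with common noise, by Djete, Possama\"i and Tan \cite{DPT}. Criens \cite{Criens} developed the corresponding theory for stochastic PDEs in the variational framework. Semilinear equations are treated in \cite{CR}.

The theory compares the particle system
\begin{equation}\label{eq:particles}
dY^k_t=b(\m^k_t,t,Y^k_t,\mu^n_t)\,dt+\us(\m^k_t,t,Y^k_t,\mu^n_t)\,dW^k_t,\qquad \mu^n_t=\frac1n\sum_{i=1}^n\delta_{Y^i_t},
\end{equation}
in which $\m^1,\dots,\m^n$ are relaxed controls, with the equation
\begin{equation}\label{eq:MKV}
dX_t=b(\m_t,t,X_t,\mu_t)\,dt+\us(\m_t,t,X_t,\mu_t)\,dW_t,\qquad \mu_t=\operatorname{Law}(X_t).
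\end{equation}
For an initial value $x$, let $\cR^n(x)$ collect the laws of the empirical measures of states and controls in \eqref{eq:particles}, and let $\cR^0(x)$ collect the mixtures of state-control laws in \eqref{eq:MKV}. The main theorem of \cite{Criens} has two halves. Under continuity, coercivity and growth assumptions, all accumulation points of $\cR^n(x)$ belong to $\cR^0(x)$. Under an additional \emph{global} weak monotonicity condition, every element of $\cR^0(x)$ is attained. The two halves give $\cR^n(x)\to\cR^0(x)$ in the Hausdorff metric, and hence the convergence of value functions. Global monotonicity excludes the Navier--Stokes equations, and it is left open in \cite{Criens} whether the local monotonicity of Liu and R\"ockner \cite{LR10} can take its place.

We answer this question in three steps. First, we remove monotonicity from the limit theory. All conclusions of \cite{Criens} hold as soon as the noise and the control determine the law of the solution of \eqref{eq:MKV} (Theorem~\ref{theo:main}).

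Second, we decide when local monotonicity is enough (Theorem~\ref{theo:sharp}). For bounded noise and a local monotonicity constant of size $\|y\|^2h(\|y\|)$, with $h$ nondecreasing, the limit theory holds for all such coefficients if and only if
\[
\int_1^\infty\frac{dr}{r\,h(r)}=\infty .
\]
There is a matching test for each growth rate of the noise. When the test fails, the value functions may converge to the wrong limit, even in $\bR^2$ with bounded drift and additive noise.

Third, we treat the two-dimensional Navier--Stokes equations with forces and noise coefficients that are Lipschitz in $L^2$ and in the Wasserstein distance (Theorem~\ref{theo:NS}). Suppose that the noise grows like $\|u\|^\theta$. On the torus, the limit theory holds for $\theta<1/2$ and can fail for every $\theta>1/2$. It holds at $\theta=1/2$ if the growth bound is valid in some Sobolev norm of positive order. There is no restriction on the data or the time horizon. With no-slip boundary conditions, the limit theory holds for small bounded noise and can fail for every $\theta>3/4$. Two cases remain undecided: $\theta=1/2$ on the torus without any regularity of the noise, and the gap between our two no-slip results.

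We turn to related work. Scheutzow \cite{Scheutzow} showed that local Lipschitz continuity does not imply uniqueness for McKean--Vlasov equations; his examples have random initial values and no noise. Uniqueness under local conditions has been obtained from exponential moments \cite{BCC,Erny,GHM,HHL}, from localized Wasserstein distances or conditions that decouple state and law \cite{HHL,HLL,HLL2,HLY}, and for drifts in the range of the noise \cite{HLS}. These works concern uncontrolled equations and give sufficient conditions. For interacting Navier--Stokes systems, \cite{HLL} proves propagation of chaos along subsequences, and full convergence under additional assumptions. The recent paper \cite{CL} studies the periodic equation with Lipschitz coefficients and works around the lack of a uniqueness theorem. To our knowledge, the thresholds above are new even without controls.

Several ideas in our proofs come from elsewhere. We use the existence and compactness results of \cite{Criens} and start from the same coupling, which relies on a method of Jacod and M\'emin \cite{JM}. We identify its limit by a martingale problem instead of a Gronwall estimate, in the spirit of the stability results under pathwise uniqueness in \cite{KN}. Our uniqueness criterion is modeled on Yudovich's argument \cite{Yudovich}. The amplification of small perturbations on rare events is familiar from \cite{HHJ}; here it is fed back through the law on infinitely many time scales. For the Navier--Stokes equations we use an estimate of Brezis--Gallou\"et type \cite{BG} and the instability of the Kolmogorov flow \cite{MS,FSV}. Noise that is only square integrable in space is handled by an inf-convolution of the enstrophy.

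Section~\ref{sec:main} contains the framework and the general results, Section~\ref{sec:NS} the Navier--Stokes example, and Section~\ref{sec:proofs} the proofs. The results that we quote are stated in Appendix~\ref{sec:app}.

\smallskip\noindent
{\bf Remarks on Notation.} The letter $C$ stands for positive constants whose value may vary. For a metric space $E$, we write $\cP(E)$ for the Borel probability measures on $E$, and $\cP^r(E)$ for those with a finite $r$-th moment. The latter space carries the Wasserstein metric $\w^E_r$, and $\|\mu\|_{r,E}$ is the $r$-th root of the $r$-th moment. Hilbert--Schmidt operators are denoted by $L_2$ and quadratic variations by $[\,\cdot\,]$. Finally, $\chi(z):=\min\{\max\{z,0\},1\}$.

\section{Limit Theory for Controlled SPDEs without Global Monotonicity}\label{sec:main}

\subsection{The Setting and Notation}
We work in the framework of \cite{Criens}. Let $\Y$ be a separable reflexive Banach space and let $\bH,\X,\V,\U$ be separable Hilbert spaces, with continuous and dense embeddings $\Y\subset\bH\subset\X\subset\V$. We identify $\bH$ with its dual, so that $\V^*\subset\bH\subset\V$, and we write $\la\cdot,\cdot\ra$ for the associated duality. Fix constants
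\[
T,\lambda>0,\quad \alpha,\gamma>1,\quad\beta\ge2\vee\gamma,\quad\eta>2,\quad 2\eta\ge\alpha\vee\beta,\quad 1\le q<\alpha .
\]
Let $\N\colon\Y\to[0,\infty]$ be lower semicontinuous and nonzero away from the origin, with $\N(cy)\le c^\alpha\N(y)$ for $c\ge0$ and with $\{\N\le1\}$ relatively compact. Norms and $\N$ are set to $\infty$ outside their domains.

The state paths belong to $\Omega:=C([0,T];\V)\cap L^\alpha([0,T];\Y)$, normed by the sum of the two norms. The action space $F$ is compact and metrizable. The space $\mathbb M$ of measures on $[0,T]\times F$ with Lebesgue time marginal is compact in the weak topology. Put $\Theta:=\Omega\times\mathbb M$ and
\[
\MM(\omega):=\sup_{t\le T}\|\omega_t\|_\bH^{2\eta}+\int_0^T\N(\omega_t)\big(1+\|\omega_t\|^\beta_\bH\big)\,dt,\qquad\omega\in\Omega .
\]
Let $\mathscr J(x)$ be the set of all $Q\in\cP(\cP(\Theta))$ with $\int E^\mu[\MM]\,Q(d\mu)\le\varkappa(x)$. Here $\varkappa\colon\bH\to\bR_+$ is any continuous function that is bounded on bounded sets and exceeds the explicit a priori bound in \cite[Section~2.2]{Criens}. The form of that bound plays no role below. The Hausdorff metric on the nonempty compact subsets of $\cP^q(\cP^q(\Theta))$ is denoted by $\mathsf h$.

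\subsection{The Coefficients}
Let $\cP_*$ be the set $\cP^{2\eta}(\bH)$ with the topology of $\w^\V_q$. The coefficients are Borel maps $b$ and $\sigma$ on $F\times[0,T]\times\Y\times\cP_*$, with values in $\V$ and $L_2(\U;\bH)$, where $\sigma$ is bounded in the $F$-variable. For $\nu\in\cP(F)$, put $b(\nu,\cdot):=\int b(f,\cdot)\,\nu(df)$, and let $\us(\nu,\cdot)$ be a jointly Borel $L_2(\U;\bH)$-valued map with $\us\us^*(\nu,\cdot)=\int\sigma\sigma^*(f,\cdot)\,\nu(df)$. Our basic assumption is \cite[Condition~2.1]{Criens}.

\begin{condition}\label{cond:1}
\begin{enumerate}[label=\textup{(\roman*)}]
\item The embedding $\V^*\subset\Y$ is compact.
\item For fixed $v\in\V^*$, $t$ and $\nu$, the maps $\la b,v\ra$ and $\sigma^*v$ are continuous in $(f,y,\mu)$, and $\us^*v$ is continuous in $(y,\mu)$. Moreover, $\la b,v\ra$ and $\us^*v$ are bounded when $(y,\mu)$ ranges over a compact set.
\item For all $f,\nu,t,\mu$, all $v\in\V^*$ and all $y\in\Y$,
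\begin{align*}
\la b(f,t,v,\mu),v\ra&\le\lambda\big(1+\|v\|_\bH^2+\|\mu\|_{2,\bH}^2\big)-\N(v),\\
\|\sigma(f,t,y,\mu)\|^{2\gamma}_{L_2(\U;\bH)}+\|b(f,t,y,\mu)\|_\V^\gamma&\le\lambda\big((1+\N(y))(1+\|y\|_\bH^\beta)+\|\mu\|^\beta_{\beta,\bH}\big),\\
\|\us(\nu,t,y,\mu)\|^2_{L_2(\U;\bH)}&\le\lambda\big(1+\|y\|_\bH^2+\|\mu\|^2_{2,\bH}\big).
\end{align*}
\end{enumerate}
\end{condition}

The next condition is local monotonicity in the sense of \cite{LR10}, combined with Lipschitz dependence on the measure. It is not used in Theorem~\ref{theo:main}.

\begin{condition}\label{cond:2}
There are a separable reflexive Banach space $\bE\supset\{\N<\infty\}$, a Gelfand triple $\bE\subset\X\subset\bE^*$ with duality $\la\cdot,\cdot\ra_\bE$ and with $\bE^*\subset\V$ continuously, and a Borel function $\rho\colon\bE\to\bR_+$ such that, for all $f,\nu,t,\mu,\mu'$ and all $y,v\in\{\N<\infty\}$,
\begin{align}
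\|y\|_\bE^\alpha+\|b(f,t,y,\mu)\|_{\bE^*}^{\alpha/(\alpha-1)}+\rho(y)&\le C\big(1+\|y\|_\bH^{2\eta}+\N(y)(1+\|y\|_\bH^\beta)+\|\mu\|^{2\eta}_{2\eta,\bH}\big),\label{eq:LM0}\\
2\la y-v,b(f,t,y,\mu)-b(f,t,v,\mu')\ra_\bE&\le\rho(v)\|y-v\|_\X^2+C\,\w_2^\X(\mu,\mu')^2,\label{eq:LM1}\\
\|\us(\nu,t,y,\mu)-\us(\nu,t,v,\mu')\|^2_{L_2(\U;\X)}&\le\rho(v)\|y-v\|_\X^2+C\,\w_2^\X(\mu,\mu')^2.\label{eq:LM2}
\end{align}
\end{condition}

The weak monotonicity assumption \cite[Condition~2.2]{Criens}, with the Wasserstein distance squared as in the proofs there, is the case where $\bE=\Y$ and $\rho$ is constant.

\subsection{Controlled Particle Systems and Mean Field Limits}
A \emph{driving system} is a filtered probability space with a cylindrical Brownian motion $W$ over $\U$ and a predictable $\cP(F)$-valued process $\m$. We write $M:=\m_t(df)\,dt\in\mathbb M$. A \emph{solution from $x\in\bH$} is an adapted process $X$ with paths in $\Omega$ such that $X_0=x$, $E[\MM(X)]<\infty$, and \eqref{eq:MKV} holds when tested with any $v\in\V^*$.

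\begin{definition}
Let $\cC^0(x)$ be the set of laws of $(X,M)$, for all driving systems and all solutions $X$ from $x$, and put $\cR^0(x):=\{Q\in\mathscr J(x)\colon Q(\cC^0(x))=1\}$. For $n\ge1$, let $\cR^n(x)$ be the set of those $Q\in\mathscr J(x)$ that are the law of $\frac1n\sum_{k=1}^n\delta_{(Y^k,M^k)}$, where $Y^1,\dots,Y^n$ start at $x$ and solve \eqref{eq:particles}, for some predictable controls and independent cylindrical Brownian motions on a common filtered space.
\end{definition}

By the martingale characterizations in \cite[Section~4.1]{Criens}, these are the sets studied there. A \emph{payoff} is a Borel function $\psi\colon\cP^q(\Theta)\to\bR$ with $|\psi(\mu)|\le C(1+\|\mu\|_{q,\Theta}^q)$. Its value functions are
\[
\val^n_\psi(x):=\sup_{Q\in\cR^n(x)}E^Q[\psi],\qquad n\ge0 .
\]

\begin{definition}\label{def:holds}
\begin{enumerate}[label=\textup{(\roman*)}]
\item We call $x\in\bH$ a \emph{point of uniqueness} if $(X,M)$ and $(Y,M)$ have the same law whenever $X$ and $Y$ are solutions from $x$ for the same driving system.
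\item The \emph{limit theory holds} if, uniformly on compact subsets of $\bH$, we have $\mathsf h(\cR^n,\cR^0)\to0$ and $\val^n_\psi\to\val^0_\psi$ for each continuous payoff $\psi$, and if these limits are continuous in $x$.
\item The \emph{limit theory fails at $x$} if there is a bounded continuous payoff $\psi$ such that $\val^n_\psi(x)=0$ for all $n\ge1$, while $\val^0_\psi(x)>0$.
\end{enumerate}
\end{definition}

Pathwise uniqueness implies (i). If $F$ is a singleton, so does uniqueness in law.

\subsection{Main Results}

\begin{theorem}\label{theo:main}
Assume Condition~\ref{cond:1}. Let $x^0$ be a point of uniqueness and let $x^n\to x^0$ in $\bH$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $Q\in\cR^0(x^0)$ is the limit in $\cP^q(\cP^q(\Theta))$ of a sequence $Q^n\in\cR^n(x^n)$, and $\mathsf h(\cR^n(x^n),\cR^0(x^0))\to0$.
\item We have $\liminf_n\val^n_\psi(x^n)\ge\val^0_\psi(x^0)$ for every lower semicontinuous payoff, and $\val^n_\psi(x^n)\to\val^0_\psi(x^0)$ for every continuous payoff.
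\end{enumerate}
If every $x\in\bH$ is a point of uniqueness, then the limit theory holds.
\end{theorem}

Under local monotonicity, uniqueness follows from a tail bound on short time intervals.

\begin{theorem}\label{theo:crit}
Assume Conditions~\ref{cond:1} and~\ref{cond:2}, and let $X$ be a solution from $x$. Suppose that there are $p_0\ge1$ and a nonincreasing function $\delta\colon[p_0,\infty)\to(0,\infty)$ with $\int_{p_0}^\infty\delta(p)\,dp/p=\infty$ such that
\begin{equation}\label{eq:crit}
P\Big(\int_r^{(r+\delta(p))\wedge T}\rho(X_t)\,dt>\frac p{10}\Big)\le e^{-p}\qquad\text{for all }r\in[0,T],\ p\ge p_0 .
\end{equation}
Then every solution from $x$ for the same driving system is indistinguishable from $X$.
\end{theorem}

This criterion yields the exact admissible growth of $\rho$. For $r\in\bR$, set
\[
\Phi_\theta(r):=(1\vee r)^{1-\theta}\quad(0\le\theta<1),\qquad\Phi_1(r):=1+\log(1\vee r).
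\]
Given $\theta\in[0,1]$ and a nondecreasing function $h\colon[1,\infty)\to[1,\infty)$, let $\mathfrak C(\theta,h)$ be the class of models that satisfy Conditions~\ref{cond:1} and~\ref{cond:2} and, for $\N(y)<\infty$,
\begin{gather*}
\la y,b(f,t,y,\mu)\ra_\bE\le C\big(1+\|y\|_\X^2+\|\mu\|_{2,\bH}^2\big),\qquad
\|\us(\nu,t,y,\mu)\|_{L_2(\U;\X)}\le C\big(1+\|y\|_\X+\|\mu\|_{2,\bH}\big)^\theta,\\
\rho(y)\le C\,\Phi_\theta(\|y\|_\X)^2\,h\big(\Phi_\theta(\|y\|_\X)\big).
\end{gather*}

\begin{theorem}\label{theo:sharp}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\int_1^\infty dr/(rh(r))=\infty$, then the limit theory holds for every model in $\mathfrak C(\theta,h)$.
\item If $\int_1^\infty dr/(rh(r))<\infty$, then for every $T>0$ the class $\mathfrak C(\theta,h)$ contains an uncontrolled, time-homogeneous model on $\bR^2$ for which the limit theory fails at some point. For $\theta=0$, its drift is bounded and its noise is additive.
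\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For constant $\rho$, the bound \eqref{eq:crit} is trivial. Thus Theorems~\ref{theo:main} and~\ref{theo:crit} contain parts (iv)--(vii) of \cite[Theorem~2.5]{Criens}. The statements on nearly optimal controls in \cite[Corollary~2.7]{Criens} are deduced from that theorem alone, so they extend as well.
\item For bounded noise, $\rho$ may grow like $\|y\|^2\log\|y\|$, but not like $\|y\|^2\log^{1+\eps}\|y\|$. For noise of linear growth, $\log^2\|y\|\log\log\|y\|$ is admissible, but no positive power of $\|y\|$ is.
\item By Theorem~\ref{theo:main}, uniqueness in law fails in each of our counterexamples.
\end{enumerate}
\end{remark}

\section{Example: Mean Field Control for Navier--Stokes Models}\label{sec:NS}

Let $\mathcal O$ be either the torus $\mathbb T^2=(\bR/2\pi\mathbb Z)^2$ or a smooth bounded planar domain. We refer to the second case as the \emph{no-slip case}. Let $H$ be the $L^2$-closure of the smooth divergence-free fields with mean zero or with compact support, respectively, and write $\|\cdot\|$ for its norm. Let $A$ be the Stokes operator, let $H^s$ be its Sobolev scale with norms $\|u\|_s=\|A^{s/2}u\|$, and let $B(u,v)$ be the Leray projection of $(u\cdot\nabla)v$. We take
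\[
\Y=\bH=\X=H,\quad\V=H^{-3},\quad\bE=H^1,\quad\N=\|\cdot\|_1^2,\quad\alpha=\gamma=2,\quad\beta=4,\quad\eta=3,
\]
and
\[
b(f,t,y,\mu):=-Ay-B(y,y)+K(f,t,y,\mu).
\]

\begin{condition}\label{cond:NS}
The force $K$ is Borel and $H$-valued, and Condition~\ref{cond:1}~\textup{(ii)} holds with $K$ in place of $b$. For some $\lambda_K\ge0$,
\[
\|K(f,t,y,\mu)\|\le\lambda_K(1+\|y\|+\|\mu\|_{2,H}),\qquad\|\sigma(f,t,y,\mu)\|_{L_2(\U;H)}\le C(1+\|y\|+\|\mu\|_{2,H}).
\]
The maps $K$ and $\us$, with values in $H$ and $L_2(\U;H)$, are Lipschitz in $(y,\mu)$ for the metric $\|\cdot\|+\w_2^H$, uniformly in the other variables.
\end{condition}

An example is the controlled drag force $K=\int y'\mu(dy')-y+g(f)$, where $g\colon F\to H$ is continuous.

\begin{lemma}\label{lem:NScond}
Condition~\ref{cond:NS} implies Conditions~\ref{cond:1} and~\ref{cond:2}, for large $\lambda$ and with
\begin{equation}\label{eq:rhoNS}
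\rho(v):=C+2\sup\big\{|\la B(w,v),w\ra|-\|w\|_1^2\colon w\in H^1,\ \|w\|=1\big\}\vee0 .
\end{equation}
Moreover, $\rho(v)\le C(1+\|v\|_1^2)$, and $\rho(v)\le C+\|v\|_1^2$ in the no-slip case.
\end{lemma}

\begin{proof}
The bounds on $\rho$ follow from $|\la B(w,v),w\ra|\le\|v\|_1\|w\|_{L^4}^2$ and Ladyzhenskaya's inequality $\|w\|_{L^4}^2\le c\|w\|\|w\|_1$, which holds with $c=\sqrt2$ in the no-slip case. Condition~\ref{cond:1} and \eqref{eq:LM0} follow from $\la B(u,w),w\ra=0$, $\|B(u,v)\|_{-3}\le C\|u\|\|v\|$ and $\|B(y,y)\|_{-1}\le C\|y\|\|y\|_1$. For $w=y-v$ we have $\la B(y,y)-B(v,v),w\ra=\la B(w,v),w\ra$. With the Lipschitz assumption, this gives \eqref{eq:LM1} and \eqref{eq:LM2}.
\end{proof}

Consider the growth bound
\begin{equation}\label{eq:noise}
\|\us(\nu,t,y,\mu)\|_{L_2(\U;H^s)}\le C\big(1+\|y\|+\|\mu\|_{2,H}\big)^\theta .
\end{equation}

\begin{theorem}\label{theo:NS}
\begin{enumerate}[label=\textup{(\roman*)}]
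\item On the torus, assume Condition~\ref{cond:NS} and \eqref{eq:noise}, either with $\theta<1/2$ and $s=0$, or with $\theta=1/2$ and some $s>0$. Then the limit theory holds.
\item In the no-slip case, assume Condition~\ref{cond:NS} and $\|\us\|_{L_2(\U;H)}\le\varsigma$, where $10\,\varsigma^2Te^{2\lambda_KT}<1$. Then the limit theory holds.
\item Let $\theta>1/2$ on the torus, or $\theta>3/4$ in the no-slip case, and let $T>0$. There are uncontrolled, time-homogeneous coefficients that satisfy Condition~\ref{cond:NS}, and \eqref{eq:noise} for all $s\ge0$, such that the limit theory fails at a smooth initial value.
\end{enumerate}
\end{theorem}

In (i) and (ii), the proof shows pathwise uniqueness from every $x\in H$.

\section{Proofs}\label{sec:proofs}

We prove the theorems in the order in which they were stated. We often use that a continuous local martingale $N$ with $N_0=0$ satisfies
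\begin{equation}\label{eq:expmart}
P\Big(\sup_t\big(N_t-\tfrac a2[N]_t\big)>c\Big)\le e^{-ac},\qquad a,c>0 .
\end{equation}
In particular, $P(\sup_{r\le t}N_r>\sqrt{2cp})\le e^{-p}$ if $[N]_t\le c$.

\subsection{Proof of Theorem~\ref{theo:main}}

\begin{lemma}\label{lem:point}
Under the assumptions of Theorem~\ref{theo:main}, for every $R\in\cC^0(x^0)$ there are $Q^n\in\cR^n(x^n)$ with $Q^n\to\delta_R$ in $\cP^q(\cP^q(\Theta))$.
\end{lemma}

\begin{proof}
\emph{Step 1: The coupling.} Fix an orthonormal basis $(u_j)$ of $\U$ and identify a cylindrical Brownian motion with the sequence $(W(u_j))_j$ of real continuous paths. Let $\Sigma$ be the Polish space of triples $Z=(X,M,W)$, with its canonical filtration, and let $\m$ be a predictable disintegration of $M$. Since $R\in\cC^0(x^0)$, there is a law $P$ on $\Sigma$ under which $(W,\m)$ is a driving system, $X$ is a solution from $x^0$, and $(X,M)$ has law $R$.

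We apply Lemma~\ref{app:exist} on $(\Sigma^n,P^{\otimes n})$. This gives independent copies $Z^1,\dots,Z^n$ of $Z$ and a solution $Y^1,\dots,Y^n$ of \eqref{eq:particles} from $x^n$, driven by their noises and controls. Put
\[
\Gamma^n:=\frac1n\sum_{k=1}^n\delta_{(Z^k,Y^k)},\qquad\Xi^n:=\frac1n\sum_{k=1}^n\delta_{(Y^k,M^k)} .
\]
The law $Q^n$ of $\Xi^n$ belongs to $\cR^n(x^n)$, and $(Q^n)$ is relatively compact by Lemma~\ref{app:criens}. Hence both marginals of the mean measures $E[\Gamma^n]$ are tight. It follows that $(\Gamma^n,\Xi^n)$ is tight in $\cP(\Sigma\times\Omega)\times\cP^q(\Theta)$.

Let $(\Gamma,\Xi)$ be its limit in law along a subsequence, and denote the coordinates of $\Sigma\times\Omega$ by $(Z,Y)$. Almost surely, $\Gamma\circ(Y,M)^{-1}=\Xi$, and $\Gamma\circ Z^{-1}=P$ by the law of large numbers. The law of $\Xi$ lies in $\cR^0(x^0)$ by Lemma~\ref{app:criens}. In particular,
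\begin{equation}\label{eq:mom}
\sup_nE[\Xi^n(\MM)]+E[\Xi(\MM)]<\infty .
\end{equation}
It suffices to prove that $\Xi=R$ almost surely.

\smallskip\noindent
\emph{Step 2: A joint martingale problem.} Take $v\in\V^*$, a finite linear combination $u$ of the $u_j$, a function $g\in C_c^2(\bR)$, and times $r<t$. Let $\zeta$ be a bounded continuous function on $\Sigma\times\Omega$ that is measurable with respect to the canonical $\sigma$-field at time $r$. Put $I_s:=\la Y_s,v\ra+W_s(u)$. For $\mu\in\cP^q(\Theta)$ with $\mu(\MM)<\infty$ and with state marginals $\mu_s$, define
\begin{align*}
\mathcal L_s&:=g'(I_s)\la b(\m_s,s,Y_s,\mu_s),v\ra+\tfrac12g''(I_s)\|\us^*(\m_s,s,Y_s,\mu_s)v+u\|_\U^2,\\
G(Z,Y,\mu)&:=\zeta(Z,Y)\Big(g(I_t)-g(I_r)-\int_r^t\mathcal L_s\,ds\Big).
\end{align*}
By It\^o's formula, $G(Z^k,Y^k,\Xi^n)$ is $\zeta(Z^k,Y^k)$ times a stochastic integral over $[r,t]$ with respect to $W^k$. These variables are orthogonal for different $k$. Condition~\ref{cond:1}~(iii) and \eqref{eq:mom} therefore give
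\begin{equation}\label{eq:orth}
E\Big[\Big|\int G(\cdot,\Xi^n)\,d\Gamma^n\Big|^2\Big]\le\frac Cn .
\end{equation}

\smallskip\noindent
\emph{Step 3: Passage to the limit.} We claim that $\int G(\cdot,\Xi)\,d\Gamma=0$ almost surely. Some care is needed because $G$ is only measurable in $Z$.

Let $G_l$ be obtained from $G$ by truncating $\mathcal L$ at $\pm l$. Condition~\ref{cond:1}~(iii) gives $\int_0^T|\mathcal L_s|^\gamma\,ds\le C(1+\MM(Y)+\mu(\MM))$. By \eqref{eq:mom},
\begin{equation}\label{eq:trunc}
E\Big[\int|G-G_l|(\cdot,\Xi^n)\,d\Gamma^n\Big]\le Cl^{1-\gamma}
\end{equation}
uniformly in $n$, and the same bound holds for $(\Gamma,\Xi)$.

The function $G_l$ is bounded, Borel in $Z$, and continuous in $(Y,\mu)$. Indeed, if $(Y^i,\mu^i)\to(Y,\mu)$, then $\mu^i_s\to\mu_s$ in $\cP_*$ for all $s$ and, along a subsequence, $Y^i_s\to Y_s$ in $\Y$ for almost all $s$. Continuity follows from Condition~\ref{cond:1}~(ii), the compactness of $F$, and dominated convergence.

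Fix $\eps>0$. Choose compact sets $\mathscr K_1\subset\Omega$ and $\mathscr K_2\subset\{\mu\in\cP^q(\Theta)\colon\mu(\MM)<\infty\}$ such that $E[\Gamma^n(Y\notin\mathscr K_1)]$ and the probability of $\{\Xi^n\notin\mathscr K_2\}$ are at most $\eps$, for all $n$ and for the limit. This is possible by tightness, \eqref{eq:mom}, and the lower semicontinuity of $\MM$. The map $Z\mapsto G_l(Z,\cdot)$ is Borel from $\Sigma$ to the separable space $C(\mathscr K_1\times\mathscr K_2)$. By Lusin's theorem, it is continuous on a compact set $\mathscr K_0$ with $P(\mathscr K_0)\ge1-\eps$. By Tietze's theorem, there is a continuous function $\widetilde G$ on $\Sigma\times\Omega\times\cP^q(\Theta)$, with the same bound as $G_l$, that agrees with $G_l$ on $\mathscr K_0\times\mathscr K_1\times\mathscr K_2$.

All the mean measures have $\Sigma$-marginal $P$. Replacing $G_l$ by $\widetilde G$ in \eqref{eq:trunc} thus adds at most $6\eps\|G_l\|_\infty$, uniformly in $n$ and for the limit. Since $(\Gamma,\Xi)\mapsto\int\widetilde G(\cdot,\Xi)\,d\Gamma$ is bounded and continuous, \eqref{eq:orth} yields
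\[
E\Big[\Big|\int G(\cdot,\Xi)\,d\Gamma\Big|\Big]\le Cl^{1-\gamma}+12\eps\|G_l\|_\infty .
\]
Letting $\eps\to0$ and then $l\to\infty$ proves the claim.

\smallskip\noindent
\emph{Step 4: Identification.} We apply Step~3 to countably many test data. The vectors $v$ range over a countable dense $\mathbb Q$-linear subspace of $\V^*$, the vectors $u$ over the rational span of the $u_j$, the functions $g$ over a countable dense set, and $r,t$ over the rationals. The functions $\zeta$ range over a countable multiplicative class that contains $1$ and generates the $\sigma$-field at time $r$. Such a class exists because this $\sigma$-field is generated by countably many continuous functions.

For almost every realization of $\Gamma$, the processes $g(I)-\int_0^\cdot\mathcal L_s\,ds$, with $\mu=\Xi$, are then $\Gamma$-martingales in the filtration of $(Z,Y)$. Abbreviate $\us_s:=\us(\m_s,s,Y_s,\Xi_s)$ and
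\[
N^v:=\la Y-x^0,v\ra-\int_0^\cdot\la b(\m_s,s,Y_s,\Xi_s),v\ra\,ds .
\]
By localization and \cite[Theorem~II.2.42]{JS}, $N^v+W(u)$ is a continuous local martingale with quadratic variation $\int_0^\cdot\|\us_s^*v+u\|_\U^2\,ds$. For $v=0$, L\'evy's theorem shows that $W$ is a cylindrical Brownian motion in the joint filtration. By polarization, $[N^v,W(u)]=\int_0^\cdot\la\us_s^*v,u\ra_\U\,ds$. Hence $N^v-\int_0^\cdot\la\us_s^*v,dW_s\ra_\U$ has zero quadratic variation and vanishes. By density, this holds for all $v\in\V^*$.

Since $\Xi_s$ is the $\Gamma$-law of $Y_s$, the process $Y$ is a solution from $x^0$ under $\Gamma$, for the driving system $(W,\m)$. So is $X$, because $Z$ has law $P$ and $W$ remains a Brownian motion in the joint filtration. As $x^0$ is a point of uniqueness, $\Xi=\Gamma\circ(Y,M)^{-1}=\Gamma\circ(X,M)^{-1}=R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
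Let $\mathscr L$ be the set of limits of sequences $Q^n\in\cR^n(x^n)$. It is closed, and it is convex because each $\cR^n(x^n)$ is. By Lemma~\ref{lem:point}, it contains all finite mixtures of the $\delta_R$ with $R\in\cC^0(x^0)$. Every $Q\in\cR^0(x^0)$ is a Wasserstein limit of such mixtures, for instance of empirical measures of an independent sample from $Q$. Thus $\cR^0(x^0)\subset\mathscr L$.

The $1$-Lipschitz functions $\operatorname{dist}(\cdot,\cR^n(x^n))$ therefore tend to zero pointwise on the compact set $\cR^0(x^0)$, and hence uniformly. The other half of the Hausdorff distance tends to zero by Lemma~\ref{app:criens}~(b). This proves (i). Part (ii) follows, since $Q\mapsto E^Q[\psi]$ is lower semicontinuous, or continuous, whenever the payoff $\psi$ is.

Finally, if maps $f_n$ between metric spaces satisfy $f_n(x^n)\to f(x^0)$ whenever $x^n\to x^0$, then $f$ is continuous and $f_n\to f$ uniformly on compact sets. This gives the last assertion.
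\end{proof}

\subsection{Proof of Theorem~\ref{theo:crit}}
Let $Y$ be a second solution, and put $D_t:=\|X_t-Y_t\|_\X^2$ and $u(t):=E[D_t]$. Then $\sup_tE[D_t^\eta]<\infty$, and the squared $\w_2^\X$-distance between the time-$t$ marginals is at most $u(t)$. By \eqref{eq:LM0}, Lemma~\ref{app:KR} applies to $X-Y$, and $\int_0^T\rho(X_t)\,dt<\infty$ almost surely. Using \eqref{eq:LM1} and \eqref{eq:LM2}, we obtain
\[
d(D_t^2)\le\big((8\rho(X_t)+C)D_t^2+Cu(t)^2\big)\,dt+dN_t
\]
with a local martingale $N$. Fix $r$ and put $\Lambda_t:=\int_r^t\rho(X_s)\,ds$. Localization and Fatou's lemma give
\begin{equation}\label{eq:weighted}
E\big[e^{-8\Lambda_t}D_t^2\big]\le C\Big(E[D_r^2]+\int_r^tu(s)^2\,ds\Big).
\end{equation}

Let $p\ge p_0$ and $r\le t\le(r+\delta(p))\wedge T$. Since $\delta$ is nonincreasing, \eqref{eq:crit} shows that $P(\Lambda_t>a)\le e^{-10a}$ for $p_0/10\le a\le p/10$. Therefore $E[e^{8\Lambda_t}\1_{\{\Lambda_t\le p/10\}}]\le C$, where $C$ does not depend on $p,r,t$. Splitting $u(t)$ according to this event and applying the Cauchy--Schwarz inequality and \eqref{eq:weighted}, we get
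\[
u(t)^2\le CE\big[e^{-8\Lambda_t}D_t^2\big]+2E[D_t^2]\,e^{-p}\le C\Big(E[D_r^2]+e^{-p}+\int_r^tu(s)^2\,ds\Big).
\]
By Gronwall's lemma, $u(t)^2\le C(E[D_r^2]+e^{-p})$. With $c:=(\eta-2)/(4(\eta-1))\in(0,1)$, H\"older's inequality gives $E[D_t^2]\le u(t)^{4c}E[D_t^\eta]^{1-4c}$. Hence there is $p_1$ such that, for all $p\ge p_1$ and all $r$,
\begin{equation}\label{eq:step}
E[D_r^2]\le e^{-p}\quad\Longrightarrow\quad E[D_t^2]\le e^{-cp}\ \text{ for all }t\in[r,(r+\delta(p))\wedge T].
\end{equation}

Fix $p\ge p_1$. By the integral test, $\sum_{j=0}^J\delta(c^{-j}p)\ge T$ for some $J$. Starting from $D_0=0$, apply \eqref{eq:step} successively with $c^{-J}p,c^{-J+1}p,\dots,p$. This yields $E[D_t^2]\le e^{-cp}$ on $[0,T]$. As $p$ is arbitrary, $D=0$. \qed

\subsection{Proof of Theorem~\ref{theo:sharp} (i)}

\begin{lemma}\label{lem:tail}
Let $U\ge1$ be a continuous process with deterministic initial value such that $dU_t=a_t\,dt+dN_t$, where $N$ is a local martingale, $a_t\le CU_t$ and $d[N]_t\le CU_t^{1+\theta}dt$. Then there is $C'$ such that
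\[
P\Big(\sup_{r\le t}\Phi_\theta(\sqrt{U_r})>C'(1+\sqrt{pt})\Big)\le e^{-p},\qquad t\le T,\ p>0 .
\]
\end{lemma}

\begin{proof}
On $[1,\infty)$, the function $\phi(u):=\Phi_\theta(\sqrt u)$ is smooth, increasing and concave, with $u\phi'\le\phi$ and $u^{1+\theta}(\phi')^2\le1$. Thus $\phi(U_t)\le\phi(U_0)+C\int_0^t\phi(U_r)\,dr+\widetilde N_t$ with $[\widetilde N]_t\le Ct$. Now use \eqref{eq:expmart} and Gronwall's lemma.
\end{proof}

Let $X$ be a solution for a model in $\mathfrak C(\theta,h)$. Since $\sup_t\|\mu_t\|_{2,\bH}<\infty$, Lemmas~\ref{app:KR} and~\ref{lem:tail} apply to $U=1+\|X\|_\X^2$. Hence, for $p\ge1$ and with probability at least $1-e^{-p}$, we have $\rho(X_t)\le C_1p\,h(C_1\sqrt p)$ for almost all $t$. So \eqref{eq:crit} holds with $\delta(p)=1/(10C_1h(C_1\sqrt p))$. The substitution $r=C_1\sqrt p$ shows that $\int^\infty\delta(p)\,dp/p=\infty$. Theorems~\ref{theo:crit} and~\ref{theo:main} complete the proof. \qed

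\subsection{An instability mechanism}
All counterexamples have $F$ equal to a singleton and $\U=\bR$. They rest on the following idea. A large excursion of the noise has probability about $e^{-C4^k}$ and amplifies a small perturbation at rate $\ell(2^k)$. The interaction passes the amplified perturbation on to the whole population. If the times needed for these steps are summable, an arbitrarily small perturbation becomes macroscopic before time $T$.

\begin{lemma}\label{lem:inst}
Let $\ell\colon[1,\infty)\to[1,\infty)$ be continuous, nondecreasing and of polynomial growth, with $\sum_k4^k/\ell(2^k)<\infty$. There are $c>0$ and positive numbers $\eps_N\to0$ with the following property. Let $W$ be a real Brownian motion, let $S:=2+W$, and let $z$ be a continuous real process with $z_0=\eps_N$. Put
\[
m(t):=E[\chi(z_t)],\qquad\tau:=\inf\{t\colon S_t\le1\text{ or }\ell(S_t)^2z_t\ge1\}\wedge T .
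\]
Suppose that almost surely $z$ is absolutely continuous on $[0,\tau]$ and that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $m\le\dot z\le\ell(S)^2z+m$ on $[0,\tau]$;
\item $z_t\ge z_re^{l(t-r)}/l$ whenever $r\le t\le\tau$ and $1\le l\le\min_{[r,t]}\ell(S)$.
\end{enumerate}
Then $\int_0^Tm(t)\,dt\ge c$.
\end{lemma}

\begin{proof}
For $k\ge1$, let $A_k$ be the event that $1<S<2^{k+2}$ on $[0,T]$ and $S\ge2^k$ on $[T/2,T]$. It contains $\{\|W-f\|_\infty<1\}$, where $f(t)=(2^{k+1}-2)\min\{2t/T,1\}$. By the Cameron--Martin formula, symmetry and Jensen's inequality,
\[
P(A_k)\ge P(\|W\|_\infty<1)\,e^{-\frac12\int_0^T\dot f^2dt}\ge e^{-c_04^k}
\]
for some $c_0=c_0(T)$. Put
\[
L_k:=\ell(2^{k+2})^2,\qquad a_k:=\frac{e^{-c_04^k}}{8L_k^2},\qquad\delta_k:=\frac{\log(1/a_{k+1})}{\ell(2^k)} .
\]
Since $\log(1/a_{k+1})\le C4^k$, there is $k_0\ge1$ with $\sum_{k\ge k_0}\delta_k\le T/2$. Set $t_k:=T/2+\sum_{j\ge k}\delta_j$, and $\eps_N:=a_{N+1}$ for $N\ge k_0$.

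We show by downward induction that $\int_0^{t_k}m\,dt\ge a_k$ for $k=N,\dots,k_0$. The lemma then follows with $c=a_{k_0}$. At step $k$, we know that $z_0+\int_0^{t_{k+1}}m\,dt\ge a_{k+1}$; for $k=N$ this holds by the choice of $z_0$. Note also that $z_0\le1/(2L_k)$.

Work on $A_k$, and let $\tau'$ be the first time at which $z=1/L_k$. Then $\tau\ge\tau'\wedge T$. If $\tau'>t_k$, then (a) gives $z_{t_{k+1}}\ge a_{k+1}$, and (b) gives
\[
z_{t_k}\ge a_{k+1}e^{\ell(2^k)\delta_k}/\ell(2^k)=1/\ell(2^k)\ge1/L_k,
\]
which is a contradiction. So $\tau'\le t_k$. By (a), $0\le\dot z\le2$ on $[0,\tau']$. Hence $z$ spends time at least $1/(4L_k)$ in $[1/(2L_k),1/L_k]$ before $t_k$. Consequently, $\int_0^{t_k}m\,dt\ge P(A_k)/(8L_k^2)\ge a_k$.
\end{proof}

Under Condition~\ref{cond:2}, pathwise uniqueness holds for the particle system \eqref{eq:particles} among processes with $\MM<\infty$ almost surely. Indeed, for two solutions $Y$ and $\widetilde Y$ with the same initial value, the process
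\begin{equation}\label{eq:pu}
\exp\Big(-\int_0^t\Big(C+2\sum_k\rho(Y^k_r)\Big)dr\Big)\sum_k\|Y^k_t-\widetilde Y^k_t\|_\X^2
\end{equation}
is a nonnegative local supermartingale that starts at zero. The same argument applies, up to any stopping time, to \eqref{eq:MKV} with a \emph{prescribed} flow $(\mu_t)$.

\begin{lemma}\label{lem:fail}
Assume Conditions~\ref{cond:1} and~\ref{cond:2}, with $F$ a singleton. Let $z\colon\V\to\bR$ be linear and continuous, and let $x^N\to x^0$ in $\bH$. Suppose that, for any $n$ and any driving noises, \eqref{eq:particles} has a solution from $x^0$ with $\MM(Y^k)<\infty$ and $z(Y^k)\equiv0$ for all $k$. Suppose also that every solution $X$ from any $x^N$ satisfies $\int_0^TE[\chi(z(X_t))]\,dt\ge c>0$. Then the limit theory fails at $x^0$.
\end{lemma}

\begin{proof}
The payoff $\psi(\mu):=\int_0^TE^\mu[\chi(z(X_t))]\,dt$ is bounded and continuous. By pathwise uniqueness, $\val^n_\psi(x^0)=0$ for $n\ge1$. Choose $Q^N\in\cR^0(x^N)$, so that $E^{Q^N}[\psi]\ge c$. By Lemma~\ref{app:criens}~(c), a subsequence converges to some $Q\in\cR^0(x)$, and $x=x^0$ because the initial value is a continuous function on $\Theta$. Thus $\val^0_\psi(x^0)\ge E^Q[\psi]\ge c$.
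\end{proof}

The noise will act on a single coordinate $\xi$. Let $\varphi$ be the inverse of $\Phi_\theta$ on $[1,\infty)$, and put $g_\theta:=\varphi'\circ\Phi_\theta$ and $a_\theta:=\frac12\varphi''\circ\Phi_\theta$. These are constant multiples of $(1\vee\xi)^\theta$ and $(1\vee\xi)^{2\theta-1}$, so they are Lipschitz on $\bR$. Moreover, $g_0=1$ and $a_0=0$. By It\^o's formula, the solution of
\begin{equation}\label{eq:xi}
d\xi_t=a_\theta(\xi_t)\,dt+g_\theta(\xi_t)\,dW_t,\qquad\xi_0=\varphi(2),
\end{equation}
equals $\varphi(S_t)$ until $S=2+W$ first reaches $1$.

\subsection{Proof of Theorem~\ref{theo:sharp} (ii)}
Replace $h$ by $\inf_{r'\ge1}(h(r')+|r-r'|)$. This function is nondecreasing and $1$-Lipschitz. It lies between $1$ and $h$, and it is at least $\min\{h(r/2),r/2\}$ for $r\ge2$. So the integral stays finite and the class does not grow. Then $\ell(r):=r^2h(r)$ satisfies the assumptions of Lemma~\ref{lem:inst}, and $\ell'\le3\ell$.

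Let all state spaces be $\bR^2$, with $\N=|\cdot|^2$, $\alpha=\gamma=2$, $\beta=4$ and $\eta=3$. For $y=(\xi,z)$, write $\hat\ell(\xi):=\ell(\Phi_\theta(\xi))$ and define
\[
b(y,\mu):=\Big(a_\theta(\xi),\ \chi\big(\hat\ell(\xi)z\big)+\int\chi(z')\,\mu(d\xi',dz')\Big),\qquad\us(y)=\sigma(y):=\big(g_\theta(\xi),0\big).
\]
Condition~\ref{cond:1} and the growth bounds for $b$ and $\us$ are clear.

To check local monotonicity, put $k(y):=\chi(\hat\ell(\xi)z)$. Since $0\le\hat\ell'\le3\hat\ell$, we have $|\partial_zk|\le\hat\ell(\xi)$ and $|\partial_\xi k|\le3$ almost everywhere, and $\hat\ell$ changes by a factor of at most $e^3$ on unit intervals. Hence
\[
|k(y)-k(v)|\le C\ell\big(\Phi_\theta(|v|)\big)|y-v|
\]
for $|y-v|\le1$. For $|y-v|>1$, the same bound follows from $0\le k\le1$. All other terms are globally Lipschitz. Thus Condition~\ref{cond:2} holds with $\rho(v)=C\ell(\Phi_\theta(|v|))$, and the model belongs to $\mathfrak C(\theta,h)$.

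Take $x^0=(\varphi(2),0)$ and $x^N=(\varphi(2),\eps_N)$. If the $\xi^k$ solve \eqref{eq:xi} with noises $W^k$, then $Y^k=(\xi^k,0)$ solves the particle system from $x^0$. For a solution $(\xi,z)$ from $x^N$, the process $z$ is positive, and $\dot z=\ell(S)z+m$ on $[0,\tau]$. This implies (a) and (b) of Lemma~\ref{lem:inst}. Lemma~\ref{lem:fail} completes the proof. \qed

\subsection{Proof of Theorem~\ref{theo:NS} (i)}
We may assume $\theta\ge0$ and $s\le1$. Then $\eps:=1+s-\theta/(1-\theta)$ lies in $(0,1]$. Fix a solution $X$ from $x\in H$. We verify \eqref{eq:crit} with $\delta(p)=c/\log p$, which suffices by Theorems~\ref{theo:crit} and~\ref{theo:main}. Throughout, $p$ is large and constants do not depend on $p$.

\smallskip\noindent
\emph{Step 1: Energy bounds.} By Lemma~\ref{app:KR}, $X$ is continuous in $H$, and the process $U_t:=1+\|X_t\|^2+2\int_0^t\|X_r\|_1^2\,dr$ satisfies the assumptions of Lemma~\ref{lem:tail}. We apply that lemma at level $2p$, with $t=T$ and with $t=1/p$. With probability at least $1-2e^{-2p}$,
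\begin{equation}\label{eq:energy}
\sup_{t\le T}\|X_t\|\le C_1p^{1/(2-2\theta)},\qquad\int_0^{1/p}\|X_t\|_1^2\,dt\le C_1 .
\end{equation}

\smallskip\noindent
\emph{Step 2: A regularized enstrophy.} Let $k:=\lceil4/\eps\rceil$, and define on $H$
\[
G(z):=p\big(1+p^\eps\|z\|^2\big)^k,\qquad\cE(u):=\min_{V\in H^1}\big(\|V\|_1^2+G(u-V)\big).
\]
We have $\nabla G(z)=2\kappa z$ and $2\kappa\le G''(z)\le4k\kappa$, where
\[
\kappa=\kappa(z):=kp^{1+\eps}\big(1+p^\eps\|z\|^2\big)^{k-1}\ge p^{1+\eps}.
\]
By strict convexity, the minimizer $V$ is unique. With $Z:=u-V$ and $\kappa=\kappa(Z)$, it is characterized by $AV=\kappa Z$. In particular, $V\in H^2$ and $Z=A(\kappa+A)^{-1}u$.

Thus $Z\mapsto u=Z+(2A)^{-1}\nabla G(Z)$ is a smooth bijection of $H$. Its derivative $((G'')^{-1}+(2A)^{-1})G''$ is invertible. By the inverse function theorem, $Z$ and $\cE$ are smooth functions of $u$, and
\begin{equation}\label{eq:hess}
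\nabla\cE(u)=2\kappa Z=2AV,\qquad\cE''(u)=\big((G'')^{-1}+(2A)^{-1}\big)^{-1}\le\min\{4k\kappa,2A\}\le4k\kappa^{1-s}A^s,
\end{equation}
where the minimum is taken in the functional calculus of $A$.

Since $\|Z\|\le\|u\|$, both $\kappa$ and $\cE''$ are bounded on bounded subsets of $H$. Moreover, $\nabla\cE$ is continuous from $H^1$ to $H^1$, with $\|\nabla\cE(u)\|_1\le2\kappa\|u\|_1$. Apply It\^o's formula to $\cE(\Pi_NX)$, where $\Pi_N$ projects onto the first $N$ eigenfunctions of $A$. Almost surely, $\Pi_NX\to X$ in $C([0,T];H)\cap L^2([0,T];H^1)$, so we may pass to the limit. Writing $V,Z,\kappa$ for the quantities attached to $X_t$, we obtain
\begin{equation}\label{eq:itoE}
d\cE(X)=\Big(2\la-AX-B(X,X)+K,AV\ra+\tfrac12\operatorname{tr}\big(\us^*\cE''(X)\us\big)\Big)dt+2\la AV,\us\,dW\ra .
\end{equation}

\smallskip\noindent
\emph{Step 3: The nonlinear term.} For $u\in H^1$, put
\[
\cD(u):=\la Au,AV\ra=\|AV\|^2+\kappa\|Z\|_1^2 .
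\]
Split $V$ at frequency $\sqrt\kappa$. By the Cauchy--Schwarz inequality, the gradient of the low part has supremum norm at most $C\sqrt{\log\kappa}\,\|AV\|$. The gradient of the high part has $L^2$-norm at most $\kappa^{-1/2}\|AV\|$. With Ladyzhenskaya's inequality, this gives
\begin{equation}\label{eq:BG}
|\la B(w,V),w\ra|\le C\|AV\|\big(\sqrt{\log\kappa}\,\|w\|^2+\kappa^{-1/2}\|w\|\|w\|_1\big),\qquad w\in H^1 .
\end{equation}

Now $B(u,u)=B(V,V)+B(Z,V)+B(u,Z)$. On the torus, $\la B(V,V),AV\ra=0$. Also, $\la B(u,Z),AV\ra=\kappa\la B(u,Z),Z\ra=0$. Using \eqref{eq:BG} and $\kappa\|Z\|=\|AV\|$, we find
\[
|\la B(u,u),AV\ra|=\kappa\,|\la B(Z,V),Z\ra|\le C\|Z\|\sqrt{\log\kappa}\;\cD(u).
\]
Suppose that $\cE(u)\le p^3$. Then $(1+p^\eps\|Z\|^2)^k\le p^2$, so $\|Z\|^2\le p^{-\eps/2}$ and $\kappa\le kp^4$. Hence, for large $p$,
\begin{equation}\label{eq:flux}
|\la B(u,u),AV\ra|\le\tfrac14\cD(u).
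\end{equation}
In \eqref{eq:rhoNS}, we use \eqref{eq:BG} for $V$ and $|\la B(w,Z),w\ra|\le C\|Z\|_1\|w\|\|w\|_1$ for $Z$. Still assuming $\cE(u)\le p^3$, we get
\begin{equation}\label{eq:rhoD}
\rho(u)\le C\Big(1+\sqrt{\log\kappa}\,\|AV\|+\frac{\|AV\|^2}\kappa+\|Z\|_1^2\Big)\le C\Big(1+\sqrt{\cD(u)\log p}+\frac{\cD(u)}{p^{1+\eps}}\Big).
\end{equation}

\smallskip\noindent
\emph{Step 4: A bound on the dissipation.} Define
\[
\tau_0:=\inf\{t\colon\|X_t\|_1\le p\}\wedge T,\qquad
\tau_1:=\inf\big\{t\ge\tau_0\colon\cE(X_t)\ge p^3\text{ or }\|X_t\|>C_1p^{1/(2-2\theta)}\big\}\wedge T .
\]
On the event \eqref{eq:energy}, we have $\tau_0\le1/p$. The choice $V=X_{\tau_0}$ then shows that $\cE(X_{\tau_0})\le p^2+p$.

On $[\tau_0,\tau_1)$, we have $\|K\|\le Cp$ and $\|\us\|^2_{L_2(\U;H^s)}\le Cp^{\theta/(1-\theta)}=Cp^{1+s-\eps}\le Cp$. Furthermore,
\[
\kappa\le Cp^\eps\big(p+\sqrt\cD\big).
\]
Indeed, $\kappa\le Cp^{1+\eps}$ if $p^\eps\|Z\|^2\le1$, and otherwise $\kappa=\|AV\|/\|Z\|\le p^{\eps/2}\sqrt\cD$. By \eqref{eq:hess} and $\kappa\ge p$, the trace in \eqref{eq:itoE} is at most
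\[
C\kappa^{1-s}p^{1+s-\eps}\le C\kappa p^{1-\eps}\le Cp\big(p+\sqrt\cD\big).
\]
Together with \eqref{eq:flux} and Young's inequality, this yields on $[\tau_0,\tau_1]$
\[
d\cE(X_t)\le\big(-\cD(X_t)+Cp^2\big)\,dt+dN_t,\qquad d[N]_t\le C_2p\,\cD(X_t)\,dt,
\]
where $N$ is the stochastic integral in \eqref{eq:itoE}, started at $\tau_0$ and stopped at $\tau_1$.

Apply \eqref{eq:expmart} with $a=1/(C_2p)$ and $c=2C_2p^2$, and intersect with \eqref{eq:energy}. With probability at least $1-3e^{-2p}\ge1-e^{-p}$,
\[
\cE(X_t)+\frac12\int_{\tau_0}^t\cD(X_r)\,dr\le Cp^2\qquad\text{for all }t\in[\tau_0,\tau_1].
\]
Since $Cp^2<p^3$, we have $\tau_1=T$ on this event.

\smallskip\noindent
\emph{Step 5: Conclusion.} On the same event, we use $\rho\le C(1+\|\cdot\|_1^2)$ and \eqref{eq:energy} before $\tau_0$, and \eqref{eq:rhoD} after $\tau_0$. By the Cauchy--Schwarz inequality, for all $r$ and $\delta$,
\[
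\int_r^{(r+\delta)\wedge T}\rho(X_t)\,dt\le C+Cp\sqrt{\delta\log p}+Cp^{1-\eps}.
\]
For $\delta=c/\log p$, with $c$ small and $p$ large, this is at most $p/10$. Since $\int^\infty dp/(p\log p)=\infty$, the proof is complete. \qed

\subsection{Proof of Theorem~\ref{theo:NS} (ii)}
Let $X$ be a solution and define $U$ as in Step~1 above. By It\^o's formula and the concavity of the square root,
\[
d\sqrt{U_t}\le\big(\lambda_K\sqrt{U_t}+C\big)\,dt+dN_t,\qquad[N]_T\le\varsigma^2T .
\]
By \eqref{eq:expmart} and Gronwall's lemma, $\sqrt{U_T}\le e^{\lambda_KT}(C+\varsigma\sqrt{2pT})$ with probability at least $1-e^{-p}$. On this event, Lemma~\ref{lem:NScond} gives
\[
\int_0^T\rho(X_t)\,dt\le CT+\tfrac12U_T\le\varsigma^2Te^{2\lambda_KT}p+C\sqrt p\le\frac p{10}
\]
for large $p$. Hence \eqref{eq:crit} holds with $\delta\equiv T$, and Theorems~\ref{theo:crit} and~\ref{theo:main} apply. \qed

\subsection{Proof of Theorem~\ref{theo:NS} (iii)}
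For a vector field $e$, let $\mathsf Lw:=-B(e,w)-B(w,e)$ be the linearized Euler operator. The first part of the next lemma is classical \cite{MS,FSV}; we include the short proof.

\begin{lemma}\label{lem:modes}
\begin{enumerate}[label=\textup{(\roman*)}]
\item On the torus, there are linearly independent smooth fields $e,\phi_1\in H$ with $B(e,e)=0$ and $\mathsf L\phi_1=\phi_1$.
\item In the no-slip case, there are linearly independent smooth, compactly supported fields $e,\phi_1,\phi_2\in H$ with $B(e,e)=0$, $\mathsf L\phi_1=\phi_2$ and $\mathsf L\phi_2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Take $e=(\sin2x_2,0)$, so that $B(e,e)=0$. It suffices to find an eigenvalue $\omega>0$ of $\mathsf L$ with a smooth eigenfunction, and then to divide $e$ by $\omega$. Linear independence follows from $\mathsf Le=0$. For $\phi_1=(-\partial_2\Psi,\partial_1\Psi)$, taking the curl turns $\mathsf L\phi_1=\omega\phi_1$ into
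\[
\omega\Delta\Psi+\sin(2x_2)\,\partial_1(\Delta+4)\Psi=0 .
\]
The function $\Psi=\operatorname{Re}\sum_{j\in\mathbb Z}d_j(4j^2-3)^{-1}\exp(i(x_1+2jx_2))$ is a solution if the $d_j$ decay exponentially and
\begin{equation}\label{eq:rec}
d_{j+1}-d_{j-1}=2\omega a_jd_j,\qquad a_j:=\frac{4j^2+1}{4j^2-3}.
\end{equation}
Here $a_0=-1/3$, $a_1=5$, and $a_j>1$ for $j\ne0$.

For $j\ge1$, define $r_j>0$ by the continued fractions $r_j=1/(2\omega a_j+r_{j+1})$. They converge locally uniformly in $\omega>0$. We have $r_j\le1/(2\omega)$, and therefore $r_jr_{j+1}\le1/(1+4\omega^2)$. Put $d_0:=1$, $d_j:=(-1)^jr_1\cdots r_j$ and $d_{-j}:=(-1)^jd_j$. This sequence decays exponentially and satisfies \eqref{eq:rec} for $j\neq0$. For $j=0$, the equation reads $r_1=\omega/3$. Since $2\omega/(1+20\omega^2)\le r_1\le1/(2\omega)$, the intermediate value theorem provides a solution $\omega>0$.

(ii). Let $e\ne0$ be a smooth vortex with a radial stream function that is supported in a small disc inside $\mathcal O$. Then $(e\cdot\nabla)e$ is the gradient of a smooth function, so $B(e,e)=0$. Let $\phi_1$ be smooth, divergence-free and compactly supported, with $\phi_1=(1,0)$ near that disc, and let $\phi_2:=-\partial_1e$. Then $(e\cdot\nabla)\phi_1=0$ and $(\phi_1\cdot\nabla)e=\partial_1e$, so $\mathsf L\phi_1=\phi_2$. Further, $\mathsf L\phi_2$ is the Leray projection of the gradient field $\partial_1((e\cdot\nabla)e)$, so it vanishes. Finally, $e$ and $\phi_2$ are orthogonal and nonzero, while $\phi_1$ does not vanish outside their supports. This gives linear independence.
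\end{proof}

We may assume $\theta<1$, since decreasing $\theta$ strengthens \eqref{eq:noise}. Put $\vartheta:=1/(1-\theta)$, so that $\varphi(r)=r^\vartheta$. Write the orthogonal projection onto the span of the fields from Lemma~\ref{lem:modes} as
\[
\Pi y=\xi(y)e+z_1(y)\phi_1+z_2(y)\phi_2,
\]
where $z_2=0$ and $\phi_2=0$ on the torus. The coordinates extend to continuous linear functionals on $\V$. With $z:=z_1+z_2$ and $\hat w(y):=\chi(z_1(y))\phi_1+\chi(z_2(y))\phi_2$, define
\begin{align*}
K(y,\mu)&:=A\Pi y+B\big(\hat w(y),\hat w(y)\big)+a_\theta(\xi(y))\,e+\Big(z_2(y)+\int\chi(z(y'))\,\mu(dy')\Big)\phi_1,\\
\us(y)=\sigma(y)&:=g_\theta(\xi(y))\,e .
\end{align*}
These coefficients are Lipschitz and have finite-dimensional range. They satisfy Condition~\ref{cond:NS}, and \eqref{eq:noise} for every $s$.

Let $y=\xi e+w$, where $w=z_1\phi_1+z_2\phi_2$ and $z_1,z_2\in[0,1]$. Then $-B(y,y)=\xi\mathsf Lw-B(w,w)$ and $\hat w(y)=w$. Hence
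\begin{equation}\label{eq:reduced}
b(y,\mu)=a_\theta(\xi)\,e+\xi\,\mathsf Lw+\Big(z_2+\int\chi(z(y'))\,\mu(dy')\Big)\phi_1 .
\end{equation}
Take $x^0:=\varphi(2)e$ and $x^N:=x^0+\eps_N\phi_1$. By \eqref{eq:reduced}, the processes $Y^k=\xi^ke$, where $\xi^k$ solves \eqref{eq:xi} with noise $W^k$, solve the particle system from $x^0$.

Now let $X$ be a solution from $x^N$, and put $m(t):=E[\chi(z(X_t))]$. Let $\xi$ solve \eqref{eq:xi}, and let $z_1,z_2$ start from $(\eps_N,0)$ and solve
\[
\dot z_1=\xi z_1+m,\ \ z_2=0\quad\text{(torus)},\qquad\qquad\dot z_1=z_2+m,\ \ \dot z_2=\xi z_1\quad\text{(no-slip case)}.
\]
Choose $\ell(r):=r^\vartheta$ on the torus and $\ell(r):=r^{\vartheta/2}$ in the no-slip case. The exponent exceeds $2$ because $\theta>1/2$ and $\theta>3/4$, respectively. So $\ell$ is admissible in Lemma~\ref{lem:inst}, and we take $\eps_N$ from that lemma. Define $\tau$ as there, in terms of $z=z_1+z_2$.

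On $[0,\tau]$, we have $\xi=S^\vartheta\ge1$ and $z_1,z_2\in[0,1]$. By \eqref{eq:reduced} and the pathwise uniqueness noted after \eqref{eq:pu}, $X=\xi e+z_1\phi_1+z_2\phi_2$ on $[0,\tau]$. In particular, $z(X)=z_1+z_2$ there, and both processes define the same $\tau$.

It remains to check (a) and (b) of Lemma~\ref{lem:inst}. On the torus, $\dot z=\ell(S)z+m$, and both are immediate. In the no-slip case, $\dot z=z_2+\ell(S)^2z_1+m$, which gives (a). If $1\le l\le\ell(S)$ on $[r,t]$, then $\bar z:=z_1+z_2/l$ satisfies $\dot{\bar z}\ge z_2+lz_1=l\bar z$ on this interval. Since $z/l\le\bar z\le z$, this gives (b). Lemmas~\ref{lem:inst} and~\ref{lem:fail} show that the limit theory fails at $x^0$. \qed

\appendix

\section{Auxiliary results from the literature}\label{sec:app}

The first lemma collects \cite[Theorem~2.5~(i), (ii), Corollary~4.3, Lemma~4.6]{Criens}. The lower semicontinuity of $\MM$ on $\Omega$ is shown in the proof of \cite[Lemma~4.5]{Criens}.

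\begin{lemma}\label{app:criens}
Assume Condition~\ref{cond:1}. The following hold in $\cP^q(\cP^q(\Theta))$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The sets $\cR^n(x)$, $n\ge0$, are nonempty, convex and compact.
\item If $x^n\to x^0$ in $\bH$ and $Q^n\in\cR^n(x^n)$, then $(Q^n)$ is relatively compact and its accumulation points lie in $\cR^0(x^0)$.
\item For compact $\mathscr K\subset\bH$, the set $\bigcup_{x\in\mathscr K}\cR^0(x)$ is compact.
\end{enumerate}
\end{lemma}

The next lemma is \cite[Proposition~4.9]{Criens}.

\begin{lemma}\label{app:exist}
Assume Condition~\ref{cond:1} and let $x\in\bH$. Let a filtered probability space $\Sigma'$ carry independent cylindrical Brownian motions $W^1,\dots,W^n$ and predictable controls $\m^1,\dots,\m^n$. Then there is a probability measure on $\Sigma'\times\Omega^n$, with the given marginal on $\Sigma'$, that has the following properties. The $W^k$ are independent cylindrical Brownian motions in the product filtration. The coordinates $Y^1,\dots,Y^n$ of $\Omega^n$ solve \eqref{eq:particles} from $x$. The law of $\frac1n\sum_k\delta_{(Y^k,M^k)}$ lies in $\mathscr J(x)$.
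\end{lemma}

The last lemma is the It\^o formula of Krylov and Rozovskii \cite[Theorem~I.3.1]{KR}.

\begin{lemma}\label{app:KR}
Let $\bE\subset\X\subset\bE^*$ be a Gelfand triple, let $x\in\X$, and let $X_t=x+\int_0^ta_r\,dr+\int_0^tg_r\,dW_r$ with progressively measurable integrands. Suppose that almost surely
\[
\int_0^T\Big(\|X_r\|_\bE^\alpha+\|a_r\|_{\bE^*}^{\alpha/(\alpha-1)}+\|g_r\|^2_{L_2(\U;\X)}\Big)dr<\infty .
\]
Then $X$ is almost surely continuous in $\X$, and
\[
d\|X_t\|_\X^2=\big(2\la X_t,a_t\ra_\bE+\|g_t\|^2_{L_2(\U;\X)}\big)\,dt+2\la X_t,g_t\,dW_t\ra_\X .
\]
\end{lemma}

\end{document}
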